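\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newcommand\ep{\varepsilon}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbf{P}}
\newcommand\E{\mathbf{E}}
\newcommand\dist{\operatorname{dist}}
\renewcommand\Re{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Real roots of sums of products]{Real roots of sums of products of sparse polynomials: concentration and stability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $g_1,\dots,g_m$ be products of $k$ real polynomials with at most $t$ terms each, and let $N=mkt$. Koiran's real $\tau$-conjecture asserts that $g_1+\dots+g_m$ has $N^{O(1)}$ real roots. We prove that, for arbitrary $g_i$, the polynomial $\sum c_ig_i$ has $O(N^6\log(1/\ep))$ real roots for every $c\in[-1,1]^m$ outside $O(N^6)$ slabs of width at most $2\ep$.

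Thus every instance satisfies the conjectured bound, with overwhelming probability, once its $m$ summands are multiplied by random factors exponentially close to $1$. We also obtain an exponential tail bound in the Gaussian model of Briquel and B\"urgisser, and polynomial bounds for random integer coefficients. Replacing the logarithm by a smaller power of it would separate $\mathsf{VNP}$ from the constant-free class $\mathsf{VP}^0$.
\end{abstract}

\maketitle

\section{Introduction}

A \emph{$t$-nomial} is a nonzero real polynomial in one variable with at most $t$ terms. Fix integers $m,k\ge1$ and $t\ge2$, and put $N=mkt$. This paper is about the polynomials
\begin{equation}\label{eq:F}
F_c=\sum_{i=1}^m c_ig_i,\qquad g_i=\prod_{j=1}^k f_{ij},
\end{equation}
where $c\in\R^m$ and the $f_{ij}$ are $t$-nomials. No bound is placed on the degrees or the coefficients of the $f_{ij}$. We write $Z(F)$ for the number of distinct real roots of $F$, with $Z(0)=0$. The notations $X=O(Y)$ and $X\ll Y$ mean $|X|\le CY$. Throughout, $C$ is an absolute constant which may change from line to line.

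\subsection{Real roots of sums of products}
Expanding the products and applying Descartes' rule gives
\begin{equation}\label{eq:descartes}
Z(F_c)\le 2mt^k .
\end{equation}
In 2011, Koiran \cite{K1} conjectured that in fact $Z(F_c)\le N^{O(1)}$. This is the \emph{real $\tau$-conjecture}, named after the conjecture of Shub and Smale \cite{SS} on integer roots. Koiran showed that it implies a superpolynomial lower bound for constant-free circuits computing the permanent, and Tavenas \cite{Ta} showed that it implies $\mathsf{VP}\ne\mathsf{VNP}$. Hrube\v s \cite{Hr} reformulated it in terms of the arguments of the complex roots. Koiran, Portier and Tavenas \cite{KPT} obtained bounds which are polynomial in $t$ for fixed $m$ and $k$, even when the factors are raised to arbitrary powers. We know of no bound polynomial in both $k$ and $t$, even for $f_1\cdots f_k+1$.

Briquel and B\"urgisser \cite{BB} proved the conjecture on average. They showed that if the supports of the $f_{ij}$ are fixed and all their coefficients are independent standard Gaussians, then
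\begin{equation}\label{eq:BB}
\E Z(g_1+\dots+g_m)=O(mk^2t).
\end{equation}
For a single Gaussian $t$-nomial, the sharp bound $O(\sqrt t)$ is due to Jindal, Pandey, Shukla and Zisopoulos \cite{JPSZ}.

The proof of \eqref{eq:BB} is based on the Rice formula, and it leaves three problems. The first is concentration: \eqref{eq:BB} bounds the probability of having $u$ roots only by $O(mk^2t/u)$. The second is to treat coefficients without a density. The third is to approach the worst case. A centered random instance is far from any prescribed one, and one would like to know how little a prescribed instance must be moved before it satisfies the conjecture. This is the question of smoothed analysis, in the sense of Spielman and Teng \cite{ST}.

We begin with the third problem. An exponentially small perturbation is enough, and the polynomials $f_{ij}$ need not be perturbed at all.

\begin{theorem}[Main application: small perturbations]\label{thm:smooth}
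Let $g_1,\dots,g_m$ be as in \eqref{eq:F}, let $0<\sigma\le1$, and let $\xi_1,\dots,\xi_m$ be independent and uniform on $[1-\sigma,1+\sigma]$. Then for all $u\ge0$,
\[
\P\Big(Z(F_\xi)>CN^6\big(\log(N/\sigma)+u\big)\Big)\le e^{-u}.
\]
In particular, $\E Z(F_\xi)\ll N^6\log(N/\sigma)$.
\end{theorem}

The next two theorems concern the other two problems.

\begin{theorem}[Gaussian coefficients]\label{thm:gauss}
In the setting of \eqref{eq:BB}, for all $u\ge0$,
\[
\P\Big(Z(g_1+\dots+g_m)>CN^6(\log N+u)\Big)\le e^{-u}.
\]
\end{theorem}

\begin{theorem}[Integer coefficients]\label{thm:integer}
Let $g_1,\dots,g_m$ be as in \eqref{eq:F}, let $H\ge1$ be an integer, and let $\xi_1,\dots,\xi_m$ be independent and uniform on $\{-H,\dots,H\}$. Then
\[
\P\big(Z(F_\xi)>CN^6\log(2H)\big)\ll N^6/H .
\]
If $H\ge mt^k$, then $\E Z(F_\xi)\ll N^7$.
\end{theorem}

So $O(\log N)$ random bits per summand give a polynomial bound with high probability.

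\subsection{The exceptional coefficients}
All three theorems come from a deterministic statement, which locates the vectors $c$ for which $F_c$ can have many roots.

\begin{theorem}[Main result: few thin slabs]\label{thm:main}
Let $g_1,\dots,g_m$ be as in \eqref{eq:F} and let $0<\ep\le1/2$. There is a set $W$ of $O(N^6)$ vectors $w\in\R^m$, each with $\|w\|_\infty=1$, which has the following property. If $c\in[-1,1]^m$ and $|\langle c,w\rangle|\ge\ep$ for all $w\in W$, then
\[
Z(F_c)\ll N^6\log(1/\ep).
\]
\end{theorem}

It has two further consequences which involve no randomness.

\begin{corollary}[Exceptional subspaces]\label{cor:subspace}
For each $H\ge1$, the integer vectors $c\in[-H,H]^m$ with $Z(F_c)>CN^7\log(NH)$ lie in a union of $O(N^6)$ proper linear subspaces of $\R^m$.
\end{corollary}

\begin{corollary}[Stable sign changes]\label{cor:stable}
Let $F=g_1+\dots+g_m$ and $0<\sigma\le1$. Suppose that $F$ takes nonzero values of alternating signs at $x_0<\dots<x_V$, and that $|F|\ge\sigma\sum_i|g_i|$ at each of these points. Then $V\ll N^6\log(N/\sigma)$.
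\end{corollary}

For example, if the Chebyshev polynomial $T_n$ equals $g_1+\dots+g_m$ with $N=n^{o(1)}$, then some $|g_i|$ must reach $\exp(n^{1-o(1)})$ on $[-1,1]$. Appendix \ref{app} shows that Corollary \ref{cor:stable} with any smaller power of the logarithm would give a superpolynomial circuit lower bound.

\begin{remark}
We do not prove the real $\tau$-conjecture, since a given vector $c$ may lie in one of the slabs. Nor do we treat coefficients that are merely random signs. For $m=2$, a polynomial bound on $\E Z(\pm g_1\pm g_2)$ with arbitrary $g_i$ is already the conjecture for two summands. The exponent $6$ has not been optimized, and for the Gaussian mean \eqref{eq:BB} is the better bound.
\end{remark}

Counting real roots by Jensen's formula and lower bounds at a few points goes back to Littlewood and Offord \cite{LO}. For dense polynomials, Moroz \cite{Mo} bounded the number of real roots in terms of the degree and the logarithm of a condition number. Our estimates for exponential sums use interpolation in the manner of Tur\'an \cite{Tu} and Tijdeman \cite{Ti}. Lemma \ref{lem:short} is in the spirit of Nazarov's estimates for logarithmic derivatives \cite{Na}.

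Section \ref{sec:precise} states three estimates, and Section \ref{sec:strategy} deduces Theorem \ref{thm:main} from them. They are proved in Sections \ref{sec:partition}--\ref{sec:gap}. The applications are derived in Section \ref{sec:app}.

\section{More precise statements}\label{sec:precise}

Replacing $x$ by $-x$ preserves the form \eqref{eq:F}, so it suffices to count positive roots. Put $x=e^s$, keeping the names $f_{ij},g_i,F_c$. Each $f_{ij}$ becomes an \emph{exponential sum}
\[
f(s)=\sum_{\lambda\in\Lambda}a_\lambda e^{\lambda s},\qquad \Lambda\subset\R,\quad a_\lambda\in\R .
\]
We call $\Lambda$ its set of exponents. We allow zero coefficients, so that each $f_{ij}$ has exactly $t$ exponents. By Descartes' rule, a nonzero exponential sum with $n$ exponents has at most $n-1$ real zeros. Set
\[
A=t\log(4t),\qquad B=kA,\qquad L=B+\log(m/\ep).
\]

\subsection{A partition of the line}
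Away from a few points, every factor behaves like a single exponential times a function of polynomial growth.

\begin{proposition}\label{prop:partition}
There is a nonempty set $S\subset\R$ with $|S|\ll m^3kt^2$, containing all real zeros of the $f_{ij}$, with the following property. Let $d(s)=\dist(s,S)$. On each component $J$ of $\R\setminus S$ one can choose an exponent $\lambda_{ij}$ of each $f_{ij}$ so that, with
\[
\varphi_{ij}(s)=e^{-\lambda_{ij}s}f_{ij}(s),\qquad \mu_i=\sum_j\lambda_{ij},
\]
the following hold for all $s\in J$ and all indices.
\begin{enumerate}
\item[(i)] $|\varphi_{ij}'(s)/\varphi_{ij}(s)|\le A/d(s)$.
\item[(ii)] If $|g_i(s)|=|g_{i'}(s)|$, then $|\mu_i-\mu_{i'}|\,d(s)<4B$.
\item[(iii)] If $|\mu_i-\mu_{i'}|\,d(s)\ge8B$, then $\big|\log|g_i(s)/g_{i'}(s)|\big|\ge|\mu_i-\mu_{i'}|\,d(s)/4$.
\end{enumerate}
\end{proposition}

Fix such a set $S$, and let $M(s)=\max_i|g_i(s)|$. We say that $c\in[-1,1]^m$ \emph{passes at} $y\in\R\setminus S$ if
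\[
|F_c(y)|\ge\ep M(y).
\]
Let $D_y\subset\mathbb C$ be the closed disc with center $y$ and radius $\delta_y=d(y)/(48t)$, and let $I_y=[y-\delta_y/2,y+\delta_y/2]$.

\begin{theorem}[Roots at one scale]\label{thm:one}
If $c$ passes at $y$, then $F_c$ has $O(L)$ zeros in $I_y$.
\end{theorem}

\subsection{Critical scales and gaps}
Cut every bounded component of $\R\setminus S$ at its midpoint. We call the halves, and the two unbounded components, \emph{arms}. After a translation and possibly a reflection, a given arm is $(0,\ell]$ or $(0,\infty)$, and $d(s)=s$ on it. A reflection changes the signs of all exponents, and Proposition \ref{prop:partition} remains valid.

On this arm let $\Omega$ consist of the number $1$, the absolute values of the nonzero exponents of all the $\varphi_{ij}$, and the nonzero numbers $|\mu_i-\mu_{i'}|$. Then $|\Omega|\ll m^2kt$. Let $K=C_0t^2$, where $C_0$ is a large absolute constant. A point $s$ of the arm is \emph{critical} if
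\[
L/k\le\omega s\le KL\qquad\text{for some }\omega\in\Omega .
\]
The components of the rest of the arm are its \emph{gaps}. Since $1\in\Omega$, no gap equals $(0,\infty)$.

\begin{theorem}[Roots in a gap]\label{thm:gap}
Consider a gap with endpoints $0\le r_1<r_2\le\infty$. If $c$ passes at each endpoint other than $0$ and $\infty$, then $F_c$ has $O(L)$ zeros in the gap.
\end{theorem}

\section{The strategy and the proof of Theorem \ref{thm:main}}\label{sec:strategy}

Theorem \ref{thm:one} is not enough by itself. An arm contains infinitely many dyadic scales, and the ratios between the elements of $\Omega$ are not bounded in terms of $N$. We therefore use it only at the critical scales, which are few. In a gap, every frequency is either so large that its contribution is negligible, or so small that it does little harm on a complex disc containing the entire gap. This lets Theorem \ref{thm:gap} treat any number of scales with two tests.

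\begin{proof}[Proof of Theorem \ref{thm:main}]
The critical points of an arm form a union of at most $|\Omega|$ closed intervals, and in each the ratio of the endpoints is at most $kK$. They can therefore be covered by $O(|\Omega|\,t\log N)$ intervals $I_y$ with $y$ in the arm. There are at most $|\Omega|+1$ gaps. Let $Y$ consist of these centers $y$ and of the endpoints of the gaps other than $0$ and $\infty$, collected over all arms. Then
\[
|Y|\ll |S|\cdot m^2kt\cdot t\log N\ll m^5k^2t^4\log N .
\]
The set $Y$ does not depend on $c$. For $y\in Y$ put $w_y=(g_1(y),\dots,g_m(y))/M(y)$. Then $\|w_y\|_\infty=1$, and $c$ passes at $y$ exactly when $|\langle c,w_y\rangle|\ge\ep$. If $c$ passes at every point of $Y$, Theorems \ref{thm:one} and \ref{thm:gap} bound the number of positive roots by
\[
|S|+O(|Y|L)\ll m^5k^2t^4(\log N)\big(kt\log(4t)+\log(m/\ep)\big)\ll N^6\log(1/\ep).
\]
Let $W$ consist of the $w_y$ and of the corresponding vectors for the negative half-line. The point $x=0$ adds at most one root.
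\end{proof}

\section{Proof of Proposition \ref{prop:partition}: logarithmic derivatives}\label{sec:partition}

For $\tau>0$ let $T$ be the shift $Tf(s)=f(s+\tau)$. If $p$ is a Laurent polynomial, then $p(T)$ multiplies $e^{\lambda s}$ by $p(e^{\lambda\tau})$. We use this first to show that $f'/f$ cannot stay far from the exponents of $f$ for long.

\begin{lemma}\label{lem:short}
Let $f$ have exponent set $\Lambda$, with $|\Lambda|=t$. Suppose that on a closed interval of length $r>0$ we have $f\ne0$ and $\dist(f'/f,\Lambda)\ge\eta>0$. Then $r\eta<A$.
\end{lemma}

\begin{proof}
Suppose that $r\eta\ge A$. We may assume that the interval is $[0,r]$ and that $f>0$ on it. Let $\tau=r/t$, so that $e^{\eta\tau}\ge4t$. List the numbers $e^{\lambda\tau}$, $\lambda\in\Lambda$, as $\rho_1>\dots>\rho_t$, and let $e_n$ be their $n$th elementary symmetric function. Then
\begin{equation}\label{eq:sym}
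\rho_n/t\le e_n/e_{n-1}\le t\rho_n\qquad(1\le n\le t).
\end{equation}
Indeed, from every $n$-subset of $\{1,\dots,t\}$ one can remove an index which is at least $n$. To every $(n-1)$-subset one can add an index which is at most $n$. Both operations are at most $t$-to-one.

Since $\prod_l(T-\rho_l)f=0$, the positive numbers $b_n=e_nf((t-n)\tau)$ satisfy
\begin{equation}\label{eq:alt}
\sum_{n=0}^t(-1)^nb_n=0 .
\end{equation}
By continuity, the number $q$ of exponents larger than $f'/f$ is constant on $[0,r]$. Integrating $f'/f$, we see that every ratio $f(s+\tau)/f(s)$ with $0\le s\le r-\tau$ is at most $\rho_q/(4t)$ if $q\ge1$, and at least $4t\rho_{q+1}$ if $q<t$. Together with \eqref{eq:sym}, this gives $b_n\ge4b_{n-1}$ for $1\le n\le q$ and $b_n\le b_{n-1}/4$ for $q<n\le t$. Hence $\sum_{n\ne q}b_n<b_q$, contradicting \eqref{eq:alt}.
\end{proof}

\begin{lemma}\label{lem:factor}
Let $f\ne0$ have exponent set $\Lambda$, with $|\Lambda|=t$. There is a nonempty set $S_f$ of $O(t^2)$ points, containing the real zeros of $f$, such that on each component of $\R\setminus S_f$ there is $\lambda\in\Lambda$ with
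\[
|f'(s)/f(s)-\lambda|\le A/\dist(s,S_f).
\]
\end{lemma}

\begin{proof}
If $f$ is a single exponential, take $S_f=\{0\}$. Otherwise $h=f'/f$ is not constant. Let $S_f$ consist of $0$ and the real zeros of
\[
f,\qquad f''f-(f')^2,\qquad f'-\beta f,
\]
where $\beta$ runs over the exponents and the midpoints between consecutive exponents. None of these sums vanishes identically. The second has at most $t^2$ exponents and the others have at most $t$, so $|S_f|\ll t^2$.

On a component of $\R\setminus S_f$, the function $h$ is monotone and avoids every $\beta$. So the exponent $\lambda$ nearest to $h$ is fixed, and $|h-\lambda|=\dist(h,\Lambda)$ is monotone. Starting at $s$, move a distance $r<\dist(s,S_f)$ in the direction in which $|h-\lambda|$ increases. Lemma \ref{lem:short} gives $r|h(s)-\lambda|<A$, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:partition}]
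Let $S_0=\bigcup_{i,j}S_{f_{ij}}$ and $d_0(s)=\dist(s,S_0)$. On each component $J_0$ of $\R\setminus S_0$ choose the $\lambda_{ij}$ by Lemma \ref{lem:factor}. For a pair $i,i'$ put $\psi=\log|g_i/g_{i'}|$ and $\kappa=\mu_i-\mu_{i'}$. Then $|\psi'-\kappa|\le2B/d_0$ on $J_0$.

The set $\{s\in J_0:|\kappa|d_0(s)\ge4B\}$ is an interval, possibly empty. On it $|\psi'|\ge|\kappa|/2>0$, so $\psi$ has at most one zero there. Let $S$ be obtained from $S_0$ by adding these zeros, for all $J_0$ and all pairs. Then $|S|\ll m^2|S_0|\ll m^3kt^2$. Since $d\le d_0$, properties (i) and (ii) hold.

For (iii), note that $|\kappa|d\ge4B$ throughout $[s-d(s)/2,s+d(s)/2]$. On this interval $|\psi'|\ge|\kappa|/2$, and $\psi$ has no zero by (ii). Hence $|\psi(s)|\ge|\kappa|d(s)/4$.
\end{proof}

\section{Proof of Theorem \ref{thm:one}: roots at one scale}\label{sec:one}

We use the Bernstein inequality of Borwein and Erd\'elyi \cite{BE}: a real exponential sum $\varphi$ with at most $t$ real exponents satisfies
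\[
|\varphi'(y)|\le\frac{2t-1}{r}\max_{|s-y|\le r}|\varphi(s)|\qquad(y\in\R,\ r>0).
\]
Applying it $n$ times on nested intervals bounds $|\varphi^{(n)}(y)|$ by $(2tn/r)^n$ times the same maximum. Since $n^n\le e^nn!$, the Taylor series gives
\begin{equation}\label{eq:extend}
|\varphi(z)|\le2\max_{s\in[y-r,y+r]}|\varphi(s)|\qquad\text{for complex $z$ with }|z-y|\le r/(12t).
\end{equation}

Let $y\in\R\setminus S$. On the interval $|s-y|\le d(y)/2$ we have $d(s)\ge d(y)/2$. So Proposition \ref{prop:partition}(i) gives
\begin{equation}\label{eq:flat}
e^{-A}\le|\varphi_{ij}(s)/\varphi_{ij}(y)|\le e^{A}\qquad(|s-y|\le d(y)/2).
\end{equation}
By \eqref{eq:extend} and \eqref{eq:flat},
\begin{equation}\label{eq:disc}
|\varphi_{ij}(z)|\le2e^A|\varphi_{ij}(y)|,\qquad |g_i(z)|\le e^{3B}|g_i(\Re z)|\qquad(z\in D_y).
\end{equation}

Choose $i_0$ with $|g_{i_0}(y)|=M(y)$, and put $\mu=\mu_{i_0}$. Given a real $s$ with $|s-y|\le d(y)/2$, choose $i$ with $|g_i(s)|=M(s)$. Then $|g_i|=|g_{i_0}|$ at some point between $y$ and $s$, so $|\mu_i-\mu|\le8B/d(y)$ by Proposition \ref{prop:partition}(ii). With \eqref{eq:flat} this yields
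\[
M(s)\le e^{\mu_i(s-y)+B}|g_i(y)|\le e^{\mu(s-y)+5B}M(y).
\]
By \eqref{eq:disc}, the entire function $e^{-\mu(z-y)}F_c(z)$ is bounded on $D_y$ by $me^{8B}M(y)$. At the center its modulus is at least $\ep M(y)$. By Jensen's formula it has at most $\log_2(me^{8B}/\ep)\ll L$ zeros in the concentric disc of half the radius. \qed

\section{Proof of Theorem \ref{thm:gap}: roots in a gap}\label{sec:gap}

\subsection{Slow and fast exponents}
For a Laurent polynomial $p$, let $\|p\|$ be the sum of the absolute values of its coefficients. This norm is submultiplicative. As before, $T$ is the shift by $\tau$, and we write $\rho_\nu=e^{\nu\tau}$.

\begin{lemma}\label{lem:fast}
Let $0\le a<b$ and $(b-a)r\ge tA$. Suppose that $\varphi$ has $t$ exponents, each either \emph{slow} ($|\nu|\le a$) or \emph{fast} ($|\nu|\ge b$), and that at least one is slow. Let $\varphi^1$ be the sum of the terms with fast exponents. Then for real $y$,
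\[
|\varphi^1(y)|\le e^{2A-(b-a)r/t}\max_{|s-y|\le r}|\varphi(s)| .
\]
\end{lemma}

\begin{proof}
Let $q\ge1$ be the number of slow exponents. Put $\tau=r/(tq)$ and $\eta=e^{-(b-a)\tau}$, so that $\eta\le1/(4t)$. Define
\[
Q(X)=\prod_{\nu\le-b}(1-\rho_\nu/X)\prod_{\nu\ge b}(1-X/\rho_\nu),\qquad
p(X)=\prod_{\nu\text{ slow}}\Big(1-\frac{Q(X)}{Q(\rho_\nu)}\Big).
\]
We have $\|Q-1\|\le(1+\eta)^t-1\le2t\eta$. In the same way, $|Q(\rho_\nu)-1|\le2t\eta\le1/2$ for slow $\nu$. Therefore
\[
\|p\|\le(8t\eta)^q\le e^{2A-(b-a)r/t}.
\]
Also $p(\rho_\nu)=0$ for slow $\nu$ and $p(\rho_\nu)=1$ for fast $\nu$, so $p(T)\varphi=\varphi^1$. Only powers $X^n$ with $|n|\le tq$ occur in $p$, and $tq\tau=r$.
\end{proof}

\begin{lemma}\label{lem:slow}
Suppose that $\varphi$ has at most $t$ exponents, all in $[-a,a]$. Then for real $y$, $r>0$ and complex $z$ with $|z-y|\le64r$,
\[
|\varphi(z)|\le e^{C(A+ar)}\max_{s\in[y,y+r]}|\varphi(s)| .
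\]
\end{lemma}

\begin{proof}
Put $\tau=r/t$ and $v=(z-y)/\tau$, so that $|v|\le64t$. Let $p$ be the polynomial of least degree which interpolates $X^v$ at the nodes $\rho_\nu$. Then $\deg p<t$ and $\varphi(z)=(p(T)\varphi)(y)$.

Write $p$ in Newton's form. Its divided difference of order $n<t$ is bounded by the maximum modulus of the $n$th derivative of $X^v$ on $[e^{-a\tau},e^{a\tau}]$, hence by $(65t)^te^{65ar}$. A product of fewer than $t$ factors $X-\rho_\nu$ has norm at most $2^te^{ar}$. Thus $\|p\|\le t(130t)^te^{66ar}$, which proves the lemma.
\end{proof}

\subsection{Removing the fast terms}
Fix a gap with endpoints $r_1<r_2$, and let $\mathcal R=[r_1,r_2]\cap(0,\infty)$. Put
\[
a=\frac{L}{kr_2},\qquad b=\frac{KL}{r_1},\qquad \theta(s)=e^{-bs/(8t)},
\]
with $a=0$ if $r_2=\infty$, and $b=\infty$, $\theta=0$ if $r_1=0$. Every $\omega\in\Omega$ is slow ($\omega\le a$) or fast ($\omega\ge b$), and $a\le b/2$. We assume $C_0\ge16$. The constants $C$ in this section do not depend on $C_0$, which is fixed at the end.

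Split each $\varphi_{ij}$ into its slow and fast parts, $\varphi_{ij}=\varphi_{ij}^0+\varphi_{ij}^1$. Choose $i_0$ with $|g_{i_0}|=M$ at some point of the gap. Let $\mu=\mu_{i_0}$ and $\mathcal I=\{i:|\mu_i-\mu|\le a\}$, and define
\[
G(z)=e^{-\mu z}F_c(z),\qquad
G^0(z)=\sum_{i\in\mathcal I}c_ie^{(\mu_i-\mu)z}\prod_j\varphi^0_{ij}(z),\qquad
M_0(s)=\max_{i\in\mathcal I}\prod_j|\varphi_{ij}(s)| .
\]
We claim that
\begin{equation}\label{eq:error}
|G(z)-G^0(z)|\le e^{CL}\theta(s)M_0(s)\qquad(s\in\mathcal R,\ z\in D_s).
\end{equation}
If $r_1=0$, then nothing is fast and $G=G^0$. So let $r_1>0$.

The number $0$ is a slow exponent of $\varphi_{ij}$. Apply Lemma \ref{lem:fast} with $r=s/4$, which is allowed because $(b-a)s/4\ge KL/8\ge tA$. Using \eqref{eq:flat}, we get
\begin{equation}\label{eq:fastpart}
|\varphi_{ij}^1(y)|\le e^{3A}\theta(s)|\varphi_{ij}(s)|\qquad(y\in[3s/4,5s/4]).
\end{equation}
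By \eqref{eq:extend}, the same bound holds on $D_s$ with an extra factor $2$. Together with \eqref{eq:disc}, this shows that $|\varphi_{ij}|$ and $|\varphi_{ij}^0|$ are at most $e^{4A}|\varphi_{ij}(s)|$ on $D_s$. Telescoping gives
\[
\Big|\prod_j\varphi_{ij}(z)-\prod_j\varphi_{ij}^0(z)\Big|\le ke^{4B}\theta(s)\prod_j|\varphi_{ij}(s)|\qquad(z\in D_s).
\]
For $i\in\mathcal I$ we also have $|e^{(\mu_i-\mu)z}|\le e^{2L}$ on $D_s$. So these indices contribute at most the right side of \eqref{eq:error}.

Now let $i\notin\mathcal I$, so that $|\mu_i-\mu|\ge b$. For $s\in\mathcal R$ and $y\in[s/2,3s/2]$ we have $|\mu_i-\mu|d(y)\ge bs/2\ge8B$. Hence $\big|\log|g_i(y)/g_{i_0}(y)|\big|\ge bs/8$ by Proposition \ref{prop:partition}(iii). These points $y$ fill an interval, and $|g_i|\le|g_{i_0}|$ at one of them, so the logarithm is negative at all of them. By \eqref{eq:disc} and \eqref{eq:flat},
\[
|e^{-\mu z}g_i(z)|\le e^{4B}\theta(s)M_0(s)\qquad(z\in D_s).
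\]
This proves \eqref{eq:error}.

If $r$ is an endpoint of the gap other than $0$ and $\infty$, then $c$ passes at $r$, and so
\[
|G(r)|\ge\ep e^{-\mu r}M(r)\ge e^{-2L}M_0(r).
\]
Since $\theta(r)\le e^{-C_0L/8}$, it follows from \eqref{eq:error} that, for $C_0$ large,
\begin{equation}\label{eq:ends}
|G^0(r)|\ge e^{-3L}M_0(r).
\end{equation}

\subsection{The zeros of the slow part}
We next show that $G^0=PU$, where $P$ is a real monic polynomial of degree $O(L)$ and
\begin{equation}\label{eq:unit}
U(z)\ne0,\qquad|U(z)/U(z')|\le e^{CL}\qquad\text{for all }z,z'\in\bigcup_{s\in\mathcal R}D_s .
\end{equation}
If $r_2=\infty$, then $a=0$ and $G^0$ is constant. It is nonzero by \eqref{eq:ends} at $r_1$, and we take $P=1$.

Let $r_2<\infty$. By \eqref{eq:flat} and \eqref{eq:fastpart}, $|\varphi_{ij}^0|\le e^{4A}|\varphi_{ij}(r_2)|$ on $[r_2,5r_2/4]$. Apply Lemma \ref{lem:slow} to each factor, recall that $kar_2=L$, and use \eqref{eq:ends}. We obtain
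\[
|G^0(z)|\le e^{CL}|G^0(r_2)|\qquad(|z-r_2|\le16r_2).
\]
Let $P$ be the monic polynomial whose zeros are those of $G^0$ in $|z-r_2|\le4r_2$, with multiplicity. It is real, and $\deg P\ll L$ by Jensen's formula. Put $U=G^0/P$. On the circle $|z-r_2|=16r_2$ we have $|P(z)|\ge|P(r_2)|$, so $|U|\le e^{CL}|U(r_2)|$ inside this circle. Since $U$ has no zero in $|z-r_2|\le4r_2$, Harnack's inequality gives $|U|\ge e^{-CL}|U(r_2)|$ on $|z-r_2|\le2r_2$. This disc contains every $D_s$ with $s\in\mathcal R$, and \eqref{eq:unit} follows.

If $r_1=0$, then $G=G^0$ and the theorem is proved. From now on let $r_1>0$.

\subsection{Restoring the fast terms}
For $s\in\mathcal R$ let $P_s$ be the product of the factors $z-\zeta$ of $P$ with $|\zeta-s|\le2\delta_s$, and let $n_s=\deg P_s$. The function $H_s=G^0/P_s$ is entire and real on $\R$, and it has no zero in $D_s$. We will show that $G$ has at most $n_s$ zeros in $I_s$.

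Let $z\in D_s$. If $\zeta$ is a zero of $P_s$, then $|r_1-\zeta|\le2s\le200t(\delta_s/2)$. If $\zeta$ is any other zero of $P$, then $|z-\zeta|\ge\delta_s$, and so $|r_1-\zeta|\le|z-\zeta|+2s\le200t|z-\zeta|$. By \eqref{eq:unit},
\[
|G^0(r_1)|\le e^{CL}(200t)^{\deg P}(\delta_s/2)^{n_s}|H_s(z)| .
\]
Since $t\ge2$ and $\deg P\ll L$, this and \eqref{eq:ends} give
\begin{equation}\label{eq:lower}
(\delta_s/2)^{n_s}|H_s(z)|\ge t^{-CL}M_0(r_1).
\end{equation}

On the other hand, Proposition \ref{prop:partition}(i) gives $M_0(s)\le(s/r_1)^BM_0(r_1)\le e^{Ls/r_1}M_0(r_1)$. So by \eqref{eq:error},
\[
|G(z)-G^0(z)|\le\exp\Big(\big(C-C_0t/8\big)\frac{Ls}{r_1}\Big)M_0(r_1).
\]
Fix $C_0$ so large that this is smaller than the right side of \eqref{eq:lower} for all $t\ge2$ and $s\ge r_1$. Then
\[
G/H_s=P_s+E,\qquad\text{where $E$ is holomorphic and }|E|<(\delta_s/2)^{n_s}\text{ on }D_s .
\]
Cauchy's estimate gives $|E^{(n_s)}|<n_s!$ on $I_s$, while $P_s^{(n_s)}=n_s!$. Thus the $n_s$th derivative of the real function $G/H_s$ does not vanish on $I_s$. By Rolle's theorem, $G$ has at most $n_s$ zeros there.

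Finally, the intervals $I_s$ with $s=r_1(1+1/(96t))^l\in\mathcal R$, $l=0,1,\dots$, cover $\mathcal R$. Each zero of $P$ is counted in $n_s$ for $O(1)$ of these values of $s$. Hence $F_c$ has $O(\deg P)=O(L)$ zeros in the gap. \qed

\section{Applications: proofs of Theorems \ref{thm:smooth}--\ref{thm:integer} and the corollaries}\label{sec:app}

Let $\xi_1,\dots,\xi_m$ be any independent real random variables, and let $R>0$. Each $w\in W$ has a coordinate $w_i=\pm1$. Given the other coordinates of $\xi$, the inequality $|\langle\xi/R,w\rangle|<\ep$ confines $\xi_i$ to an open interval of length $2\ep R$. So Theorem \ref{thm:main} yields, for $0<\ep\le1/2$,
\begin{equation}\label{eq:prob}
\P\big(Z(F_\xi)>CN^6\log(1/\ep)\big)\le\P\big(\|\xi\|_\infty>R\big)+CN^6\max_i\sup_{v\in\R}\P\big(|\xi_i-v|<\ep R\big).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
Take $R=2$ in \eqref{eq:prob}. The right side is at most $2CN^6\ep/\sigma$. Choose $\ep=\sigma e^{-u}/(2CN^6)$. The bound on the expectation follows by integrating the tail.
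\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:gauss}]
Write $f_{i1}=\xi_i\tilde f_{i1}$, where $\xi_i$ is the Euclidean norm of the coefficient vector of $f_{i1}$. The $\xi_i$ are independent of one another, of the $\tilde f_{i1}$, and of the remaining factors. Each has a chi distribution with at most $t$ degrees of freedom, so its density is $O(1)$ and $\E\xi_i^2\le t$. Condition on the $\tilde f_{i1}$ and the remaining factors, and take $R=Ne^u$ in \eqref{eq:prob}. The right side is at most $e^{-u}/2+CN^7e^u\ep$. Choose $\ep=e^{-2u}/(2CN^7)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:integer}]
Take $R=H$. For $1/(2H)\le\ep\le1/2$, the right side of \eqref{eq:prob} is $O(N^6\ep)$. The choice $\ep=1/(2H)$ gives the first assertion. If $H\ge mt^k$, choose $\ep=1/(2mt^k)$ and use \eqref{eq:descartes} on the exceptional event. This gives $\E Z(F_\xi)\ll N^6\log(2mt^k)\ll N^7$.
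\end{proof}

\begin{remark}
Suppose that the random quantities are the coefficients of the $f_{ij}$, independent and with arbitrary laws. Condition on the factors with $j\ge2$ and expand each $f_{i1}$. This writes $g_1+\dots+g_m$ as a combination of at most $mt$ fixed products, whose coefficients are those of the $f_{i1}$. So \eqref{eq:prob} applies with $Nt$ in place of $N$. In particular, Theorem \ref{thm:integer} has an analogue, with larger exponents, in which all coefficients are random integers.
\end{remark}

\begin{proof}[Proof of Corollary \ref{cor:subspace}]
Apply Theorem \ref{thm:main} to $c/H$ with $\ep=(2mH)^{-m}$. Then $\log(1/\ep)\ll N\log(NH)$, so every exceptional $c$ satisfies $|\langle c,w\rangle|<\ep H$ for some $w\in W$. Take $m$ integer vectors in $[-H,H]^m$ which satisfy this for the same $w$. Since $\|w\|_\infty=1$, Cramer's rule bounds their determinant by $m!\,H^m\ep<1$. So they are linearly dependent, and each $w$ accounts for one proper subspace.
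\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:stable}]
With $\xi$ as in Theorem \ref{thm:smooth}, almost surely $|F_\xi-F|<\sigma\sum_i|g_i|\le|F|$ at $x_0,\dots,x_V$. Hence $V\le\E Z(F_\xi)$.
\end{proof}

\appendix

\section{On the power of the logarithm}\label{app}

We adapt the argument of Koiran \cite{K1} and Tavenas \cite{Ta}, using a truncated theta series as the polynomial with many roots. Let $V=2^n$, let $\beta_l(j)$ be the $l$th binary digit of $j$, and put
\[
h_n(y,z)=\sum_{0\le j<8V}(-1)^j\prod_{l=0}^{n+2}y_l^{\beta_l(j)}\prod_{l=0}^{2n+5}z_l^{\beta_l(j^2)} .
\]
This polynomial is multilinear in $O(n)$ variables, and its coefficients are computable in polynomial time. So $(h_n)\in\mathsf{VNP}$ by Valiant's criterion \cite{Va}.

\begin{proposition}\label{prop:barrier}
Suppose that Corollary \ref{cor:stable} holds with the bound $CN^C\log^\alpha(N/\sigma)$ for some fixed $0<\alpha<1$. Let $h_n=\sum_{i\le m}\prod_{j\le k}p_{ij}$, where each $p_{ij}$ has at most $t$ terms, degree at most $N=mkt$, and real coefficients of modulus at most $2^N$. Then $N\ge2^{\Omega(n)}$.
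\end{proposition}

\begin{proof}
Substitute $y_l=x^{2^l}$ and $z_l=e^{-2^l/V}$. Each $p_{ij}$ becomes a $t$-nomial or zero, and $h_n$ becomes
\[
\Theta(x)=\sum_{0\le j<8V}(-1)^je^{-j^2/V}x^j .
\]
For an integer $v\in[3V,5V]$ put $x_v=e^{2v/V}$. Then
\[
\Theta(x_v)=e^{v^2/V}\sum_{0\le j<8V}(-1)^je^{-(j-v)^2/V}.
\]
By Poisson summation, the same sum over all integers $j$ equals
\[
(-1)^v\sqrt{\pi V}\sum_{\nu\in\mathbb Z}e^{-\pi^2V(\nu+1/2)^2},
\]
whose modulus is at least $e^{-3V}$. The omitted terms contribute at most $3e^{-9V}$. Hence $(-1)^v\Theta(x_v)\ge1$.

At these points $0<y_l\le e^{40V}$ and $0<z_l\le1$, so the absolute values of the $m$ products sum to at most $e^{CVN^2}$. The hypothesis gives $2V\le CN^C(VN^2)^\alpha$, and the proposition follows.
\end{proof}

Suppose that $(h_n)$ were in $\mathsf{VP}^0$, the class of families with constant-free circuits of polynomial size and polynomial formal degree. The depth reduction of Agrawal and Vinay \cite{AV}, in the constant-free form due to Koiran \cite{K2}, would then give such an expression with $N=2^{o(n)}$. So any exponent $\alpha<1$ would imply $\mathsf{VNP}\not\subset\mathsf{VP}^0$.

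\end{document}
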